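\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the free local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's superconvergence theorem in the free central
limit theorem for identically distributed summands of finite variance. One
elementary inequality shows that the reciprocal Cauchy transforms of the
normalized sums are equicontinuous up to the real line, so the edges of the
semicircle need no separate treatment. We deduce that the densities converge in
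$L^p$ for $p>1/3$, which is the optimal range, and we recover the entropic
central limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider freely independent selfadjoint random variables $X_1,X_2,\dots$ with a
common law $\mu$ of mean zero and variance one, and write $\mu_n$ for the law of
$(X_1+\dots+X_n)/\sqrt n$. The free central limit theorem, proved in this
generality by Maassen \cite{Maassen}, says that $\mu_n$ tends weakly to the
semicircle law $\gamma$. This paper concerns the convergence of the densities.

A classical local limit theorem needs a smoothness hypothesis, because sums of
discrete variables stay discrete. Bercovici and Voiculescu \cite{BV95} found
that free sums of bounded variables need no such hypothesis, and called the
phenomenon \emph{superconvergence}. Wang \cite[Theorem 3.4]{Wang} removed the
boundedness assumption: $\mu_n$ eventually has a continuous density, the
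densities converge uniformly on $\R$, and the Cauchy transforms continue
analytically across compact subintervals of $(-2,2)$ and converge there. He
also obtained convergence in $L^p$ for $p>1/2$ and convergence of the free
entropy. His proof rests on Biane's description of free convolution with a
semicircle law \cite{Biane} and on the regularity theory of free convolution
powers \cite{BB04}.

Several other arguments are now available. Those of Williams \cite{Williams},
Kargin \cite{Kargin}, and Bercovici, Ho, Wang and Zhong \cite{BHWZ} deal mainly
with intervals on which the limit density is positive. The closest earlier
proof that covers the whole line is due to Bercovici, Wang and Zhong
\cite{BWZ18}, and applies to all freely infinitely divisible limits. It starts
from the known boundary behavior of the subordination function, describes the
boundary of its range as a graph, and argues separately where the limit density
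is large and where it is small. The same authors point out in \cite{BWZ20} that
this proof can be simplified by their methods for multiplicative convolution,
which also proceed through the convergence of boundary curves.

The proof given here takes place in the open upper half plane. We show that the
functions $z-1/G_{\mu_n}(z)$ are bounded and H\"older continuous there, with
absolute constants (Lemma \ref{lem:key}). Convergence inside the half plane,
which comes from Rouch\'e's theorem together with the analytic continuation,
then passes to the real line by equicontinuity. We use no boundary curves, no
results on atoms or boundary values of free convolutions, and no distinction
between the bulk and the edges. The only inputs from free probability are the
basic facts in Section \ref{sec:cauchy}; even the weak central limit theorem is
not assumed.

The ingredients have precedents. The subordination identity of Lemma
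\ref{lem:sub} is well known \cite{BB04}, and combining it with Maassen's
representation \eqref{eq:maassen} is also the first step in \cite{Wang}.
Continuing a Cauchy transform by inverting an approximating map is a device
used in \cite{BV95,Wang,BWZ18,BHWZ}. The bound and the injectivity in Lemma
\ref{lem:key} are in \cite{Biane}, as is the exponent $1/3$ for densities; see
also \cite{BWZ20}. Uniform $1/3$-H\"older continuity for a much wider class of
equations is proved by Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK}, who treat the
imaginary part first and then pass to the full transform. Our contribution is
the direct two-point proof of this estimate and its use in place of the
boundary analysis. The range $p>1/3$ in Theorem \ref{thm:Lp} is, to our
knowledge, also new.

\section{Preliminaries}

\subsection{Cauchy transforms and free convolution}\label{sec:cauchy}

Let $\Cp$ be the open upper half plane. For a finite positive measure $\rho$ on
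$\R$, put
\[
G_\rho(z)=\int_\R\frac{d\rho(x)}{z-x},\qquad z\in\Cp .
\]
If $G_\rho$ extends continuously to $\Cp\cup\R$, then by Stieltjes inversion
$\rho$ is absolutely continuous, with the continuous density
$-\pi^{-1}\Im G_\rho(x)$.

When $\rho$ is a probability measure, $F_\rho=1/G_\rho$ maps $\Cp$ into itself.
On a truncated cone $\{x+iy: y>\max(|x|,\beta)\}$ with $\beta$ large, it has an
analytic right inverse $F_\rho^{-1}$, with values in $\Cp$ and asymptotic to
the identity at infinity. The free convolution $\rho\boxplus\rho'$, which is
the law of a sum of free variables with laws $\rho$ and $\rho'$, satisfies
\begin{equation}\label{eq:add}
F_{\rho\boxplus\rho'}^{-1}(u)-u
=\bigl(F_\rho^{-1}(u)-u\bigr)+\bigl(F_{\rho'}^{-1}(u)-u\bigr)
\end{equation}
on such a cone \cite{BV93}. This is the additivity of the $R$-transform. For
measures of finite variance, means and variances add under $\boxplus$
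\cite{Maassen}.

We also use the following form of Nevanlinna's representation
\cite[Proposition 2.2]{Maassen}. The formula
\begin{equation}\label{eq:maassen}
F_\mu(z)=z-G_\nu(z),\qquad z\in\Cp,
\end{equation}
defines a bijection between the probability measures $\mu$ of mean zero and
variance one and all probability measures $\nu$ on $\R$.

\subsection{The semicircle law}

The density of $\gamma$ is $f(x)=\sqrt{4-x^2}/2\pi$ on $[-2,2]$ and zero
elsewhere. The Joukowski map $w\mapsto w+1/w$ takes $\Cp$ conformally onto
\[
S=\C\setminus\{x\in\R:|x|\ge2\},
\]
and its inverse agrees with $F_\gamma$ on $\Cp$. We keep the symbols $F_\gamma$
and $G_\gamma$ for the resulting continuations to $S$. With the principal
square root,
\[
F_\gamma(z)=\frac{z+i(4-z^2)^{1/2}}2,\qquad
G_\gamma(z)=\frac1{F_\gamma(z)}=\frac{z-i(4-z^2)^{1/2}}2 .
\]
The restriction of $F_\gamma$ to $\Cp$ extends continuously to $\Cp\cup\R$.
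The extension has no zeros, since $F_\gamma^2-zF_\gamma+1=0$.

\subsection{Subordination for the normalized sums}

From now on $\mu$ and $\nu$ are related by \eqref{eq:maassen}, and $n\ge2$. Let
$D_a\rho$ be the image of $\rho$ under $x\mapsto ax$, so that
$\mu_n=(D_{1/\sqrt n}\,\mu)^{\boxplus n}$. Write $F_n=F_{\mu_n}$ and
$G_n=G_{\mu_n}$, and set
\[
t=\frac{n-1}n,\qquad \sigma_n=t\,D_{1/\sqrt n}\,\nu,\qquad
H_n(w)=w+G_{\sigma_n}(w).
\]
The measure $\sigma_n$ has mass $t\in[1/2,1)$. By dominated convergence,
\begin{equation}\label{eq:Hn}
H_n(w)=w+t\int_\R\frac{d\nu(x)}{w-x/\sqrt n}\longrightarrow w+\frac1w
\quad\text{locally uniformly on }\Cp .
\end{equation}

\begin{lemma}\label{lem:sub}
The function $\omega_n(z)=z/n+tF_n(z)$ maps $\Cp$ into $\Cp$, and
$H_n(\omega_n(z))=z$ for all $z\in\Cp$.
\end{lemma}

\begin{proof}
The first claim holds because $\Cp$ is convex. Let
$\lambda=D_{1/\sqrt n}\,\mu$. Since $F_\lambda(w)=F_\mu(\sqrt n\,w)/\sqrt n$,
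formula \eqref{eq:maassen} gives $H_n(w)=nw-(n-1)F_\lambda(w)$. For $u$ in a
suitable truncated cone, put $w=F_\lambda^{-1}(u)$ and $z=F_n^{-1}(u)$. By
\eqref{eq:add}, $z=nw-(n-1)u$. Hence $H_n(w)=z$ and $\omega_n(z)=z/n+tu=w$.
These points $z$ fill an open set, and the identity theorem completes the
proof.
\end{proof}

\section{Convergence of densities}

The following inequality supplies all the regularity that we need.

\begin{lemma}\label{lem:key}
Let $\sigma$ be a positive measure on $\R$ of mass at most one, and let
$H(w)=w+G_\sigma(w)$. If $w,w',H(w),H(w')$ all lie in $\Cp$, then
\[
|G_\sigma(w)|\le1\qquad\text{and}\qquad
|G_\sigma(w)-G_\sigma(w')|^3\le6\,|H(w)-H(w')| .
\]
In particular, each point of $\Cp$ has at most one preimage in $\Cp$ under $H$.
\end{lemma}

\begin{proof}
Consider $a(x)=1/(w-x)$ and $b(x)=1/(w'-x)$ in $L^2(\sigma)$. From
$0<\Im H(w)=(1-\|a\|^2)\Im w$ we get $\|a\|\le1$, and likewise $\|b\|\le1$. By
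the Cauchy--Schwarz inequality, $|G_\sigma(w)|\le1$ and $|G_\sigma(w')|\le1$.

Put $d=|G_\sigma(w)-G_\sigma(w')|\le2$ and $r=|H(w)-H(w')|$. We have
\[
H(w)-H(w')=(w-w')\Bigl(1-\int ab\,d\sigma\Bigr)
\]
and
\[
2\Re\Bigl(1-\int ab\,d\sigma\Bigr)\ge\|a-\bar b\|^2
\ge\bigl|G_\sigma(w)-\overline{G_\sigma(w')}\bigr|^2\ge d^2 .
\]
Here the first step uses $\|a\|^2+\|b\|^2\le2$, the second is Cauchy--Schwarz,
and the third holds because $G_\sigma(w)$ and $G_\sigma(w')$ both lie in the
closed lower half plane. Since $|w-w'|\ge d-r$, it follows that
$2r\ge(d-r)d^2$. Thus $d^3\le(2+d^2)r\le6r$. Finally, $r=0$ forces $d=0$, and
then $w=w'$.
\end{proof}

We can now prove Wang's theorem. His statement is the case of (ii) in which $K$
is the closure of a thin rectangle
$\{x+iy:|x|\le2-\varepsilon,\ |y|<\delta\}$. Here $\delta>0$ may be arbitrary.

\begin{theorem}\label{thm:main}
Let $\mu$ be a probability measure on $\R$ of mean zero and variance one.
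\begin{enumerate}
\item[(i)] For all large $n$, the measure $\mu_n$ is absolutely continuous with
respect to Lebesgue measure.
\item[(ii)] Every compact set $K\subset S$ has a neighborhood $U$ such that,
for all large $n$, the function $G_n$ continues from $U\cap\Cp$ to an analytic
function $h_n$ on $U$. Moreover, $h_n(z)\to(z-i(4-z^2)^{1/2})/2$ uniformly on
$U$.
\item[(iii)] For all large $n$, the density $f_n=d\mu_n/dx$ is continuous, and
$f_n\to f$ uniformly on $\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii). Choose $r>0$ so that the closed $2r$-neighborhood $L$ of
$K$ lies in $S$, and let $U$ be the open $r$-neighborhood of $K$. As
$F_\gamma(L)$ is a compact subset of $\Cp$, \eqref{eq:Hn} gives
\[
\eta_n=\max_{\zeta\in L}|H_n(F_\gamma(\zeta))-\zeta|\longrightarrow0 .
\]
Suppose that $\eta_n<r$ and $z\in U$. By Rouch\'e's theorem, the function
$\zeta\mapsto H_n(F_\gamma(\zeta))-z$, like $\zeta\mapsto\zeta-z$, has exactly
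one zero in the disc $|\zeta-z|<r$, and this zero $\zeta_n(z)$ is simple. It
satisfies $|\zeta_n(z)-z|\le\eta_n$, and it is analytic in $z$ by the inverse
function theorem.

If $z\in U\cap\Cp$, then $F_\gamma(\zeta_n(z))$ and $\omega_n(z)$ are both
preimages of $z$ in $\Cp$ under $H_n$, so they coincide by Lemma \ref{lem:key}.
Therefore
\[
t^{-1}\bigl(F_\gamma(\zeta_n(z))-z/n\bigr)
\]
is an analytic continuation of $F_n$ to $U$, and it tends to $F_\gamma$
uniformly on $U$. Since $F_\gamma$ is bounded away from zero on $L$, taking
reciprocals proves (ii). Letting $K$ be a single point, we also see that
$F_n\to F_\gamma$ pointwise on $\Cp$.

We turn to (i) and (iii). By Lemma \ref{lem:sub},
\begin{equation}\label{eq:E}
E_n(z):=z-F_n(z)=t^{-1}\bigl(z-\omega_n(z)\bigr)
=t^{-1}G_{\sigma_n}(\omega_n(z)).
\end{equation}
Lemma \ref{lem:key}, applied with $w=\omega_n(z)$ and $w'=\omega_n(z')$, gives
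\begin{equation}\label{eq:holder}
|E_n(z)|\le2,\qquad |E_n(z)-E_n(z')|\le4\,|z-z'|^{1/3},\qquad z,z'\in\Cp .
\end{equation}
So the functions $F_n$ extend to an equicontinuous sequence on $\Cp\cup\R$.
This sequence converges to $F_\gamma$ on the dense subset $\Cp$, and hence
uniformly on each half disc $\{|z|\le R,\ \Im z\ge0\}$. On such a half disc
$F_\gamma$ is bounded away from zero. Outside it, $|F_n|\ge R-2$ by
\eqref{eq:holder}, and the same bound holds for the limit $F_\gamma$.

Taking $R=3$, we find that $G_n=1/F_n$ is continuous on $\Cp\cup\R$ for all
large $n$. Taking any $R>2$, we find that
\[
\limsup_{n\to\infty}\ \sup_{\Cp\cup\R}|G_n-G_\gamma|\le\frac2{R-2}.
\]
Thus $G_n\to G_\gamma$ uniformly on $\Cp\cup\R$, and Stieltjes inversion yields
(i) and (iii).
\end{proof}

Uniform convergence and the normalization of the variance already imply
convergence in $L^p$. The next result contains \cite[Theorem 3.5]{Wang}, which
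is the range $p>1/2$.

\begin{theorem}\label{thm:Lp}
In the setting of Theorem \ref{thm:main}, $\int_\R|f_n-f|^p\,dx\to0$ for every
$p>1/3$.
\end{theorem}

\begin{proof}
Both $\mu_n$ and $\gamma$ have second moment one, so
\begin{equation}\label{eq:moment}
\int_\R(1+x^2)\,|f_n-f|\,dx\le4 .
\end{equation}
Fix $q$ with $1/3<q<\min(p,1)$. By H\"older's inequality,
\[
\int_\R|f_n-f|^p\,dx\le\|f_n-f\|_\infty^{p-q}\;4^q
\Bigl(\int_\R(1+x^2)^{-q/(1-q)}\,dx\Bigr)^{1-q}.
\]
The last integral is finite because $q>1/3$, and $\|f_n-f\|_\infty\to0$.
\end{proof}

\begin{remark}
The range $p>1/3$ cannot be enlarged. Let $\mu$ correspond under
\eqref{eq:maassen} to the probability density
\[
g(x)=\frac1{2(e+|x|)\log^2(e+|x|)} ,
\]
so that $t^{-1}\sigma_n$ has density $g_n(x)=\sqrt n\,g(\sqrt n\,x)$. Let
$z=x+iy$ with $0<y\le1$, and let $w=\omega_n(z)$. Since $|w-z|\le1$, the
interval $|s-\Re w|\le\Im w$ lies in $|s|\le|x|+3$. This interval carries half
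the mass of the Poisson kernel at $w$, so \eqref{eq:E} gives
\[
\Im F_n(z)\ge\int_\R\frac{\Im w}{|w-s|^2}\,g_n(s)\,ds
\ge\frac\pi2\,g_n(|x|+3).
\]
Letting $y\downarrow0$ and using \eqref{eq:holder}, we obtain for all large $n$
\[
f_n(x)=\frac{\Im F_n(x)}{\pi|F_n(x)|^2}\ge\frac{g_n(|x|+3)}{2(|x|+2)^2}.
\]
For fixed $n$, the right side is of order $|x|^{-3}(\log|x|)^{-2}$ at infinity.
Hence $\int|f_n-f|^p\,dx=\infty$ whenever $0<p\le1/3$.
\end{remark}

\section{Entropic central limit theorem}

Voiculescu's free entropy \cite{Voi} of a probability measure $\rho$ is
\[
\chi(\rho)=\iint\log|x-y|\,d\rho(x)\,d\rho(y)+\frac34+\frac12\log2\pi ,
\]
and $\chi(\gamma)=\frac12\log2\pi e$. The following free counterpart of
Barron's theorem \cite{Barron} is \cite[Theorem 4.1]{Wang}, where it is derived
from the free logarithmic Sobolev inequality. A direct estimate is enough.

\begin{theorem}
In the setting of Theorem \ref{thm:main}, $\chi(\mu_n)\to\frac12\log2\pi e$.
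\end{theorem}

\begin{proof}
For large $n$, the densities $f_n$ and $f$ are uniformly bounded and have first
absolute moment at most one. Since
$\bigl|\log|x-y|\bigr|\le\log^+(1/|x-y|)+|x|+|y|$, there is a constant $C$,
independent of $n$ and $x$, such that
\[
\int_\R\bigl|\log|x-y|\bigr|\,(f_n+f)(y)\,dy\le C(1+|x|).
\]
In particular, the integrals defining $\chi(\mu_n)$ and $\chi(\gamma)$ converge
absolutely. By the symmetry of the kernel, the Cauchy--Schwarz inequality and
\eqref{eq:moment},
\begin{align*}
|\chi(\mu_n)-\chi(\gamma)|
&=\Bigl|\iint\log|x-y|\,(f_n-f)(x)\,(f_n+f)(y)\,dx\,dy\Bigr|\\
&\le C\int_\R(1+|x|)\,|f_n-f|\,dx\le C\sqrt8\,\|f_n-f\|_{L^1}^{1/2}.
\end{align*}
The right side tends to zero by Theorem \ref{thm:Lp}.
\end{proof}

\end{document}
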